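# Chern numbers of hyperkähler manifolds and hook products in symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieper-Wißkirchen asked, and Jiang conjectured, that all Chern numbers of a hyperkähler manifold are positive. This is open even for Hilbert schemes of points on K3 surfaces and for generalized Kummer varieties. We write every Chern number of these two series in terms of weighted factorizations of genus one or zero in symmetric groups. The weights come from one central element, which acts on each irreducible representation by the product of $h^2+z$ over the hook lengths $h$. Thus the conjecture for both series, with any number of factors, follows from a sign statement for this one element. We prove the sign statement for the leading weights of all permutations with one non-trivial cycle, by a recursion whose coefficients are squares, and for several further infinite families. We do not prove it in general, so the conjecture itself remains open.

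## 1. Introduction

We work over $\mathbb C$. A *hyperkähler manifold* is a simply connected compact Kähler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. Beauville's two series are the Hilbert schemes $S^{[n]}$ of a K3 surface $S$, of dimension $2n$, and the generalized Kummer varieties $K_{n-1}\subset A^{[n]}$ of an abelian surface $A$, of dimension $2n-2$.

### 1.1. Positivity of Chern numbers

Jiang [9] proved that the Riemann–Roch polynomial of a hyperkähler manifold has positive coefficients. He then proposed the following, which goes back to a question of Nieper-Wißkirchen.

**Conjecture 1.1** ([9, Section 5]). *If $X$ is a hyperkähler manifold of dimension $2d$ and $k_1+\dots+k_r=d$, then $\int_X c_{2k_1}\cdots c_{2k_r}>0$.*

A classification of hyperkähler manifolds with $b_2\ge5$ has recently been announced; see Engel and Marquand [7]. It would settle Jiang's conjectures on Riemann–Roch polynomials in that range. It would not settle Conjecture 1.1, which holds for O'Grady's two examples but is unknown for Beauville's series. We do not use the classification.

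The Chern numbers of the two series can be computed by localization [6, 14], but the sums involve heavy cancellation. Oberdieck, Song and Voisin [15] discuss related positivity questions. Our aim is to confine the cancellation to a single family of numbers, independent of the Chern monomial.

For a partition $\lambda$, a product $\prod_\lambda$ is taken over its hook lengths $h$. Let
$$\Omega_n=\sum_{\pi\in\mathfrak S_n}\Omega(\pi)\,\pi$$
be the central element of $\mathbb Q[z][\mathfrak S_n]$ which acts on the representation $\lambda$ by $\prod_\lambda(h^2+z)$. Define its connected coefficients $\omega(\pi)\in\mathbb Q[z]$ recursively by
$$\Omega(\pi)=\sum_P\prod_{B\in P}\omega(\pi|_B),\tag{1.1}$$
where $P$ runs over the partitions of $\{1,\dots,n\}$ into $\pi$-invariant blocks.

Let $\ell(\pi)$ be the number of cycles of $\pi$, including fixed points, and put $g(\pi)=1+(n-\ell(\pi))/2$. By Proposition 3.1, $\omega(\pi)=0$ for odd permutations, while for even permutations
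$$\omega(\pi)=\omega_0(\pi)z^{g}+\omega_1(\pi)z^{g-1}+\dots+\omega_g(\pi),\qquad g=g(\pi).$$
We call the numbers $\omega_e(\pi)$ the *weights*.

**Definition 1.2.** A *configuration* of size $n$ and type $\mathbf k=(k_1,\dots,k_r)$ consists of:

1. permutations $\pi_1,\dots,\pi_r\in\mathfrak S_n$ with $\pi_1\cdots\pi_r=1$;
2. for each $j$, a partition $P_j$ of $\{1,\dots,n\}$ into $\pi_j$-invariant blocks on which $\pi_j$ is even, such that the join of $P_1,\dots,P_r$ has one block;
3. for each $j$ and $B\in P_j$, an integer $0\le e_j(B)\le g(\pi_j|_B)$, such that
$$k_j=\sum_{B\in P_j}\big(|B|-g(\pi_j|_B)+e_j(B)\big).$$

Let $N_n(\mathbf k)$ be the sum of $\prod_j\prod_{B\in P_j}\omega_{e_j(B)}(\pi_j|_B)$ over these configurations.

Write $|\mathbf k|=\sum k_j$, $s^{\mathbf k}=\prod s_j^{k_j}$ and $c_{\mathbf k}=\prod c_{2k_j}$.

**Theorem 1.3.** *Fix $r\ge1$.*

1. *If $|\mathbf k|=n-1$, then*
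$$\int_{K_{n-1}}c_{\mathbf k}=\frac{n^4}{n!}\,N_n(\mathbf k).$$
*In each configuration which occurs, all $e_j(B)$ vanish and all $\pi_j$ have odd order.*
2. *For a K3 surface $S$,*
$$\sum_{n\ge0}q^n\sum_{|\mathbf k|=n}s^{\mathbf k}\int_{S^{[n]}}c_{\mathbf k}=\exp\Big(24\sum_{n\ge1}\frac{q^n}{n!}\sum_{|\mathbf k|=n}N_n(\mathbf k)s^{\mathbf k}\Big).$$
*In each configuration which occurs, $\sum e_j(B)\le1$.*

**Corollary 1.4.** *If $\omega_0(\pi)\ge0$ for all permutations of odd order, then Conjecture 1.1 holds for all generalized Kummer varieties. If $\omega_0(\pi)\ge0$ and $\omega_1(\pi)\ge0$ for all even permutations, then it holds for all $S^{[n]}$.*

Theorem 1.3 is modelled on the description of the cup product by Lehn and Sorger [10], and on the expansions of characteristic classes in Nakajima operators by Boissière and Nieper-Wißkirchen [2]. Its proof uses neither.

### 1.2. The signs of the weights

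Let $\sigma(n)$ be the sum of the divisors of $n$. Put $\eta_{1,n}=\sigma(n)$. For odd $k\ge3$ put
$$\eta_{k,n}=\frac{\omega_0(\pi)}{k\,(n-k)!},\qquad\pi\in\mathfrak S_n\text{ a }k\text{-cycle},$$
with $\eta_{k,n}=0$ for $n<k$.

**Theorem 1.5.**

1. *For odd $k\ge3$ and all $n\ge1$,*
$$n^2\eta_{k,n}=\frac12\sum_{\substack{k_1+k_2=k-1\\ n_1+n_2=n}}(k_1n_2-k_2n_1)^2\,\eta_{k_1,n_1}\eta_{k_2,n_2},\tag{1.2}$$
*where the $k_i$ are odd and all indices are positive. In particular, $\omega_0(\pi)>0$ for every even permutation with at most one non-trivial cycle.*
2. *All weights of $\pi$ are non-negative if the lengths of its non-trivial cycles are*
$$\emptyset,\ (3),\ (2,2),\ (4,2),\ (3,2,2),\ (6,2),\ (4,3,2)\ \text{or}\ (6,4).$$
*The number of fixed points is arbitrary.*

This falls short of the hypotheses of Corollary 1.4. For generalized Kummer varieties, the missing case is that of permutations of odd order with at least two non-trivial cycles.

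Section 2 collects the background. Section 3 describes the weights and proves Theorem 1.5(2). Section 4 proves Theorem 1.3 and Corollary 1.4, and Section 5 proves Theorem 1.5(1).

## 2. Preliminaries

Throughout, $D=q\,d/dq$, and $H_\lambda=\prod_\lambda h$.

### 2.1. Symmetric functions

We use the notation of [11] for Schur functions $s_\lambda$, power sums $p_\rho$ and characters $\chi^\lambda$. Let $\kappa_\rho$ be the order of the centralizer of a permutation of type $\rho$. The sum of all permutations of type $\rho$ acts on the representation $\lambda$ by $H_\lambda\chi^\lambda(\rho)/\kappa_\rho$.

The central idempotent of $\lambda$ is $H_\lambda^{-1}\sum_\pi\chi^\lambda(\pi)\pi$. Writing $p_\pi$ for the power sum of the cycle type of $\pi$, we get from (1.1)
$$\mathcal Z:=\sum_\lambda\frac{\prod_\lambda(h^2+z)}{H_\lambda}s_\lambda=\exp\Big(\sum_{n\ge1}\frac1{n!}\sum_{\pi\in\mathfrak S_n}\omega(\pi)p_\pi\Big).\tag{2.1}$$

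For $k>0$ let $\alpha_{-k}$ be multiplication by $p_k$, and let $\alpha_k=k\,\partial/\partial p_k$. Put
$$W=\exp\Big(m\sum_{k>0}\frac{\alpha_{-k}}k\Big)\exp\Big(-m\sum_{k>0}\frac{\alpha_k}k\Big).$$
Then $[\alpha_k,W]=mW$ for every $k\ne0$. Write $f(m)$ for the value of a symmetric function $f$ at $p_1=p_2=\dots=m$.

**Theorem 2.1** (Nekrasov–Okounkov [13], Carlsson–Okounkov [3]). *For every partition $\lambda$,*
$$(Ws_\lambda,s_\lambda)=\sum_\nu s_{\lambda/\nu}(m)\,s_{\lambda/\nu}(-m)=\prod_\lambda\Big(1-\frac{m^2}{h^2}\Big).$$

From now on $z=-m^2$.

### 2.2. Polynomial functions on partitions

For $j\ge2$ put
$$Q_j(\lambda)=j\sum_{i\ge1}\Big[(\lambda_i-i+\tfrac12)^{j-1}-(-i+\tfrac12)^{j-1}\Big],$$
and give $Q_j$ degree $j$. We need two standard facts.

First, let $\alpha(w)=\sum_{k\ne0}\alpha_kw^k$. By the boson–fermion correspondence (see [12]), the operator $s_\lambda\mapsto Q_j(\lambda)s_\lambda$ has the form
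$$[w^0]\big(:\!\alpha(w)^j\!:+\cdots\big).\tag{2.2}$$
The omitted terms are normally ordered polynomials of degree less than $j$ in $\alpha(w)$ and its derivatives under $w\,d/dw$.

Second, define homogeneous polynomials $R_{k+1}$ of degree $k+1$ in the $Q_j$ by inverting a series:
$$Y=x\exp\Big(-\sum_{j\ge2}\frac{Q_j}{jx^j}\Big),\qquad x=Y+\sum_{k\ge1}R_{k+1}Y^{-k}.\tag{2.3}$$
For $|\lambda|=n$ let
$$\Sigma_k(\lambda)=\frac{n!}{(n-k)!}\,\frac{\chi^\lambda(k,1^{n-k})}{\chi^\lambda(1^n)},$$
with $\Sigma_k(\lambda)=0$ for $n<k$. By work of Biane and Kerov, $\Sigma_k-R_{k+1}$ is a polynomial in the $Q_j$ of degree at most $k$; see [1, 8].

### 2.3. Hilbert schemes of points

The next proposition is a form of the localization formulas of [6, 14]. We include a proof to fix the normalization.

**Proposition 2.2.** *There is an expansion*
$$\log\sum_\lambda q^{|\lambda|}\prod_\lambda\frac{\prod_{j=1}^r(1+s_j\varepsilon^2h^2)}{\varepsilon^2h^2}=\varepsilon^{-2}F_0+F_1+O(\varepsilon^2).\tag{2.4}$$
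*Its first two coefficients satisfy*
$$\sum_{|\mathbf k|=n-1}s^{\mathbf k}\int_{K_{n-1}}c_{\mathbf k}=n^4[q^n]F_0,\qquad\sum_nq^n\sum_{|\mathbf k|=n}s^{\mathbf k}\int_{S^{[n]}}c_{\mathbf k}=e^{24F_1}.$$

*Proof.* Let $\phi$ be the multiplicative class of $\phi(x)=\prod_j(1-s_jx^2)^{1/2}$. The Chern roots of a holomorphic symplectic manifold come in opposite pairs, so there $\phi(T)=\sum_{\mathbf k}s^{\mathbf k}c_{\mathbf k}$.

Let $t_1,t_2$ be the torus weights on $\mathbb C^2$, and define $f_n$ by localization:
$$\sum_nq^n\int_{(\mathbb C^2)^{[n]}}\phi(T)=\exp\sum_{n\ge1}f_n(t_1,t_2)q^n.$$
A line bundle $L$ on a surface $V$ induces a line bundle $L_n$ on $V^{[n]}$, pulled back from the symmetric product. If $V$ is a projective toric surface and $L$ has weight $l_v$ at the fixed point $v$, then
$$[q^n]\log\sum_iq^i\int_{V^{[i]}}\phi(T)e^{c_1(L_i)}=\sum_ve^{nl_v}f_n(t_{1,v},t_{2,v}).\tag{2.5}$$
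Here the integrals are equivariant, so the left side is a power series in the torus weights.

Take the alternating sum of (2.5) over $L=\mathcal O(a,b)$ on $\mathbb P^1\times\mathbb P^1$, with $a,b\in\{0,1\}$. For suitable linearizations only one fixed point survives. We find that $(e^{nt_1}-1)(e^{nt_2}-1)f_n$ is a power series, and hence so is $t_1t_2f_n$. It is symmetric, and it is even because $\phi$ is even. Thus
$$t_1t_2\sum_nf_nq^n=F_0+F_1t_1t_2+F_2(t_1+t_2)^2+(\text{degree}\ge4).$$
At $t_1=-t_2=\sqrt{-1}\,\varepsilon$, the tangent weights at $\lambda$ are $\pm\sqrt{-1}\,\varepsilon h$. This gives (2.4).

The non-equivariant limit of (2.5) now reads
$$\log\sum_nq^n\int_{V^{[n]}}\phi(T)e^{c_1(L_n)}=\tfrac12L^2\,D^2F_0+c_2(V)F_1+c_1(V)^2F_2.\tag{2.6}$$
By [6, Theorem 4.2], the left side is a universal linear function of $L^2$, $LK_V$, $K_V^2$ and $c_2(V)$. Toric pairs determine such a function, so (2.6) holds for all smooth projective surfaces. For a K3 surface and trivial $L$ it is the second formula.

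For an abelian surface, the translation map $A\times K_{n-1}\to A^{[n]}$ is étale of degree $n^4$. It pulls $c_1(L_n)$ back to the sum of $n\,c_1(L)$ and a class on $K_{n-1}$. Exponentiate (2.6) and compare the terms quadratic in $L$:
$$\frac{n^2L^2}{2n^4}\int_{K_{n-1}}\phi(T)=\frac{L^2}2\,n^2[q^n]F_0.$$
This is the first formula. ∎

## 3. The weights

A pair of permutations generating a transitive group is a connected square-tiled surface with labelled squares. The cycles of its commutator are the vertices of the tiling. If the commutator is $\pi$, the surface has genus $g(\pi)$.

**Proposition 3.1.** *If $\pi$ is odd, then $\omega(\pi)=0$. If $\pi$ is even, then $\omega(\pi)$ has degree at most $g(\pi)$ in $z$, and its constant term is the number of transitive pairs with commutator $\pi$.*

*Proof.* Transposing a partition preserves its hook lengths. Hence $\mathcal Z$ is invariant under $p_k\mapsto(-1)^{k-1}p_k$, which proves the first assertion.

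Expand Theorem 2.1 in power sums, using $\sum_\nu s_\nu\otimes s_\nu=\sum_\gamma p_\gamma\otimes p_\gamma/\kappa_\gamma$. For $|\lambda|=n$ this gives
$$\prod_\lambda(h^2-m^2)=H_\lambda^2\sum_{|\rho|=|\tau|=n-|\gamma|}\frac{m^{\ell(\rho)}(-m)^{\ell(\tau)}}{\kappa_\rho\kappa_\tau\kappa_\gamma}\chi^\lambda(\rho\cup\gamma)\chi^\lambda(\tau\cup\gamma).$$

Let $x,y\in\mathfrak S_n$ have types $\rho\cup\gamma$ and $\tau\cup\gamma$. Consider bijections $\varphi:I\to J$ with $\varphi x=y\varphi$, where $I$ is $x$-invariant of type $\gamma$ and $J$ is $y$-invariant. Their number is
$$\frac{\kappa_{\rho\cup\gamma}}{\kappa_\rho\kappa_\gamma}\cdot\frac{\kappa_{\tau\cup\gamma}}{\kappa_\tau\kappa_\gamma}\cdot\kappa_\gamma.$$
By the formula for class sums in Section 2.1, it follows that
$$\Omega_n=\sum_{(x,y,\varphi)}m^a(-m)^b\,xy^{-1},\tag{3.1}$$
where $a$ counts the cycles of $x$ outside $I$ and $b$ counts the cycles of $y$ outside $J$.

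Every triple splits uniquely into connected components under $x$, $y$ and $\varphi$, and its coefficient is multiplicative. Comparing with (1.1), we see that $\omega(\pi)$ is the sum of $m^a(-m)^b$ over the connected triples with $xy^{-1}=\pi$.

Take a connected triple, and let $c$ be the number of orbits of $\langle x,y\rangle$. The Riemann–Hurwitz formula gives
$$\ell(x)+\ell(y)+\ell(\pi)\le n+2c.$$
By connectedness, $\varphi$ matches at least $c-1$ pairs of cycles. Therefore
$$a+b\le\ell(x)+\ell(y)-2(c-1)\le2g(\pi),$$
which is the degree bound. Finally, $a=b=0$ means that $\varphi$ is a permutation and $y=\varphi x\varphi^{-1}$. Then $\pi$ is the commutator of the transitive pair $(x,\varphi)$. ∎

**Proposition 3.2.** *If a positive integer $t$ divides the length of a cycle of $\pi$, then $\omega(\pi)$ vanishes at $z=-t^2$.*

*Proof.* At $z=-t^2$, only partitions without a hook of length $t$ contribute to (2.1). These are the $t$-cores, and they have no hook of length divisible by $t$. By the Murnaghan–Nakayama rule their Schur functions do not involve $p_t,p_{2t},\dots$. The same then holds for $\log\mathcal Z$. ∎

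*Proof of Theorem 1.5(2).* In each listed case, exactly $g=g(\pi)$ positive integers $t$ divide some cycle length. By Propositions 3.1 and 3.2,
$$\omega(\pi)=\omega_g(\pi)\prod_t\Big(1+\frac z{t^2}\Big),\qquad\omega_g(\pi)\ge0.\qquad∎$$

**Example 3.3.** The group $\mathbb Z^2$ has $\sigma(n)$ subgroups of index $n$, so $\mathfrak S_n$ contains $(n-1)!\,\sigma(n)$ transitive commuting pairs. Hence
$$\omega(\mathrm{id}_n)=(n-1)!\,\sigma(n)(1+z).\tag{3.2}$$
This is equivalent to the Nekrasov–Okounkov product formula. For a $3$-cycle in $\mathfrak S_3$ one finds $\omega=(1+z)(9+z)$.

**Remark 3.4.** The linear term of $\prod_\lambda(1+z/h^2)$ is $\sum_\lambda h^{-2}$. Chen, Möller and Zagier [5] showed that this function computes area Siegel–Veech constants of square-tiled surfaces. The factorization above should therefore be compared with the non-varying strata of Chen and Möller [4].

## 4. Chern numbers as sums over factorizations

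To a configuration we attach a bipartite graph $\Gamma$. Its vertices are the orbits $O$ of $\langle\pi_1,\dots,\pi_r\rangle$ and the pairs $(j,B)$ with $B\in P_j$. Each cycle of $\pi_j$ gives an edge, which joins the orbit and the block containing it. The condition on the join says that $\Gamma$ is connected.

Each orbit $O$ defines a connected cover of $\mathbb P^1$ branched over at most $r$ points. Let $g_O$ be its genus.

**Lemma 4.1.** *Every configuration of size $n$ and type $\mathbf k$ satisfies*
$$|\mathbf k|-n+1=\sum_Og_O+b_1(\Gamma)+\sum_{j,B}e_j(B).$$
*If $|\mathbf k|=n-1$, then every $\pi_j$ has odd order.*

*Proof.* Let $c$ be the number of orbits. By Riemann–Hurwitz,
$$\tfrac12\sum_j(n-\ell(\pi_j))=n-c+\sum_Og_O.$$
By Definition 1.2,
$$k_j=\tfrac12(n-\ell(\pi_j))+\ell(\pi_j)-|P_j|+\sum_Be_j(B).$$
Sum over $j$. The graph $\Gamma$ has $\sum\ell(\pi_j)$ edges and $c+\sum|P_j|$ vertices, so we obtain the formula.

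If $|\mathbf k|=n-1$, then $\Gamma$ is a tree. Consider the edges given by cycles of even length. Each vertex $(j,B)$ meets an even number of them, because $\pi_j|_B$ is even. So does each vertex $O$, because the product of the $\pi_j|_O$ is the identity. A non-empty set of edges in a tree has a vertex of degree one. Hence there are no cycles of even length. ∎

*Proof of Theorem 1.3.* The element $s^n\Omega_n|_{z=1/s}$ acts on the representation $\lambda$ by $\prod_\lambda(1+sh^2)$. Thus the coefficient of the identity in $\prod_js_j^n\Omega_n|_{z=1/s_j}$ is
$$n!\sum_{|\lambda|=n}H_\lambda^{-2}\prod_j\prod_\lambda(1+s_jh^2).$$
By (1.1) and Proposition 3.1, the same coefficient is the weighted sum over all data as in Definition 1.2, with the condition on the join omitted. Such data split uniquely into configurations on the blocks of the join. The exponential formula gives
$$\log\sum_\lambda\frac{q^{|\lambda|}}{H_\lambda^2}\prod_j\prod_\lambda(1+s_jh^2)=\sum_{n\ge1}\frac{q^n}{n!}\sum_{\mathbf k}N_n(\mathbf k)s^{\mathbf k}.$$

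Replace $q$ by $\varepsilon^{-2}q$ and $s_j$ by $\varepsilon^2s_j$. Comparing with (2.4), the terms with $|\mathbf k|=n-1$ form $F_0$, and those with $|\mathbf k|=n$ form $F_1$. The two formulas follow from Proposition 2.2. The remaining assertions follow from Lemma 4.1. ∎

*Proof of Corollary 1.4.* Under the respective hypotheses, every term in Theorem 1.3 is non-negative. It suffices to exhibit one positive term of each type. We may assume that all $k_j$ are positive.

Suppose $|\mathbf k|=n-1$. Choose subsets $B_j$ of sizes $k_j+1$ which contain the element $1$ and are otherwise disjoint. Let all $\pi_j$ be trivial, let $P_j$ consist of $B_j$ and singletons, and let all $e_j(B)$ vanish. This configuration has positive weight by (3.2).

If $|\mathbf k|=n$, do the same with $|B_1|=k_1$ and $e_1(B_1)=1$. ∎

**Example 4.2.** Take $n=3$ and $\mathbf k=(1,1)$. There are six configurations with trivial permutations, each of weight $3\cdot3$. There are two in which $\pi_1=\pi_2^{-1}$ is a $3$-cycle, each of weight $1$. So $N_3(1,1)=56$, and we recover the known value
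$$\int_{K_2}c_2^2=\frac{81}6\cdot56=756.$$

## 5. Permutations with one non-trivial cycle

We first express the numbers $\eta_{k,n}$ through constant terms of powers of one series. These constant terms satisfy a wave equation. Inverting the series (2.3) turns that equation into (1.2).

### 5.1. The leading coefficients

For a function $f$ on partitions put
$$\langle f\rangle=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}\prod_\lambda(1+z/h^2)}{\sum_\lambda q^{|\lambda|}\prod_\lambda(1+z/h^2)}.$$
For $k\ge2$, apply $kq^k\,\partial/\partial p_k$ to $\log\mathcal Z$, and set $p_1=q$ and $p_2=p_3=\dots=0$. By (2.1),
$$\langle\Sigma_k\rangle=\sum_{n\ge k}\frac{\omega(k,1^{n-k})}{(n-k)!}\,q^n.\tag{5.1}$$

For $0<|q|<|w|<1$ define
$$u(w)=\sum_{k\ne0}\frac{w^k}{1-q^k},\qquad\mu_j=[w^0]\big(\sqrt{-1}\,u\big)^j.$$
Then $\mu_0=1$ and $\mu_2=2\sum_n\sigma(n)q^n$. Since $u(q/w)=-u(w)$, we have $\mu_j=0$ for odd $j$.

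**Lemma 5.1.** *For every odd $k\ge1$,*
$$R_{k+1}\big|_{Q_j=\mu_j}=k\sum_n\eta_{k,n}q^n.$$
*For even $k$ the left side is zero.*

*Proof.* The last assertion holds because the odd $\mu_j$ vanish. The case $k=1$ holds because $R_2=Q_2/2$.

Let $E$ be the degree operator on symmetric functions. By Theorem 2.1, the bracket extends to operators $M$ by
$$\langle M\rangle=\operatorname{Tr}(q^EMW)/\operatorname{Tr}(q^EW).$$
Use $[\alpha_i,W]=mW$, the relation $\alpha_iq^E=q^iq^E\alpha_i$, and cyclicity of the trace. For $i\ne0$ they give
$$(1-q^i)\langle\alpha_iM\rangle=\langle[\alpha_i,M]\rangle+m\langle M\rangle.$$
By induction, $\langle\alpha_{i_1}\cdots\alpha_{i_d}\rangle$ is a polynomial in $m$ of degree $d$, with leading coefficient $\prod_a(1-q^{i_a})^{-1}$.

Now apply (2.2). Only finitely many of its monomials act non-trivially in each degree, so the resulting sums converge $q$-adically. We obtain
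$$\langle Q_{j_1}\cdots Q_{j_d}\rangle=m^{j_1+\dots+j_d}\prod_a[w^0]u^{j_a}+(\text{lower powers of }m).$$
Recall that $z=-m^2$ and that $\Sigma_k-R_{k+1}$ has degree at most $k$. So for odd $k$, the coefficient of $z^{(k+1)/2}$ in $\langle\Sigma_k\rangle$ is $R_{k+1}|_{Q_j=\mu_j}$. A $k$-cycle has $g=(k+1)/2$, and (5.1) finishes the proof. ∎

### 5.2. A wave equation

**Lemma 5.2.** *Let $U=\sum_{n\ge1}n^2\sigma(n)q^n$. Then for all $j\ge2$,*
$$D^2\mu_j=j(j-1)\,U\mu_{j-2}.$$

*Proof.* A prime denotes $w\,d/dw$. Let
$$\vartheta=\sum_{i\in\mathbb Z}(-1)^iq^{(i+1/2)^2/2}w^{i+1/2}.$$
The triple product formula gives $u+\frac12=-\vartheta'/\vartheta$. Put $P=u'$. The heat equation $D\vartheta=\frac12\vartheta''$ then yields
$$Du=\tfrac12P'-(u+\tfrac12)P,\qquad DP=\tfrac12P''-P^2-(u+\tfrac12)P'.$$
The function $P$ differs from the Weierstrass function of $\log w$ by a function of $q$. Hence there are functions $a,b,c$ of $q$ with
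$$P'^2=4P^3+aP^2+2bP+c,\qquad P''=6P^2+aP+b.$$

Let $\xi$ be a parameter, and write $\{f\}=[w^0]\,e^{\xi u}f$. A derivative has no constant term. Applying this to $e^{\xi u}$, $e^{\xi u}P$ and $e^{\xi u}PP'$ gives
$$\{P\}=0,\qquad\{P'\}=-\xi\{P^2\},\qquad\xi\{P^2P'\}=-\{P'^2+PP''\}.$$
We differentiate in $q$ and integrate by parts the terms containing $u+\frac12$. First,
$$D\{1\}=\tfrac\xi2\{P'\}+\{P\}=-\tfrac{\xi^2}2\{P^2\}.$$
Second,
$$\begin{aligned}D\{P^2\}&=\{\tfrac\xi2P^2P'+PP''-P^3\}\\&=\{\tfrac12PP''-\tfrac12P'^2-P^3\}\\&=\{-\tfrac b2P-\tfrac c2\}=-\tfrac c2\{1\}.\end{aligned}$$
Thus $D^2\{1\}=\frac14c\,\xi^2\{1\}$. Expanding in $\xi$ gives
$$D^2\mu_j=-\tfrac c4\,j(j-1)\mu_{j-2}.$$
The case $j=2$ shows that $-c/4=U$. ∎

### 5.3. The recursion

*Proof of Theorem 1.5(1).* Put $q=e^t$, and substitute $Q_j=\mu_j$ in (2.3). All the computations below take place in formal series at $x=\infty$ or $Y=\infty$. Let
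$$f=\log Y=\log x-\sum_{j\ge2}\frac{\mu_j}{jx^j}.$$
Lemma 5.2 says that $f_{tt}=Uf_{xx}$. Equivalently, the form $f_t\,dx+Uf_x\,dt$ is closed.

Take $f$ and $t$ as independent variables. The same form becomes
$$-x_t\,df+\frac{U-x_t^2}{x_f}\,dt.$$
Put $\eta=\sum_{k\text{ odd}}\sum_n\eta_{k,n}q^nY^{-k}$. By Lemma 5.1 we have $x=Y-\eta_f$. Closedness therefore gives
$$\frac\partial{\partial f}\,\eta_{tt}=\frac\partial{\partial f}\,\frac{U-\eta_{tf}^2}{Y-\eta_{ff}}.$$
Both series being differentiated contain only negative powers of $Y$, so they are equal. That is,
$$Y\eta_{tt}=U+\eta_{tt}\eta_{ff}-\eta_{tf}^2.$$
For $k\ge3$, compare the coefficients of $q^nY^{1-k}$ and symmetrize the right side. This gives (1.2).

It remains to prove positivity. We show by induction on odd $k$ that $\eta_{k,n}>0$ for $n\ge k$. For $k=1$ this is clear. For $k\ge3$, all terms on the right of (1.2) are non-negative by induction. Consider the term with $(k_1,n_1)=(1,1)$ and $(k_2,n_2)=(k-2,n-1)$. It equals
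$$\tfrac12(n-k+1)^2\,\eta_{k-2,n-1},$$
which is positive for $n\ge k$.

An even permutation with exactly one non-trivial cycle is a cycle of odd length, so its weight $\omega_0$ is positive. The identity is covered by (3.2). ∎

**Example 5.3.** The recursion gives $\eta_{3,n}=\frac13,1,3$ for $n=3,4,5$, and $\eta_{5,n}=\frac25,2,7$ for $n=5,6,7$.

## References

[1] P. Biane, *Representations of symmetric groups and free probability*, Adv. Math. **138** (1998), 126–181.

[2] S. Boissière, M. A. Nieper-Wißkirchen, *Generating series in the cohomology of Hilbert schemes of points*, LMS J. Comput. Math. **10** (2007), 254–270.

[3] E. Carlsson, A. Okounkov, *Exts and vertex operators*, Duke Math. J. **161** (2012), 1797–1815.

[4] D. Chen, M. Möller, *Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus*, Geom. Topol. **16** (2012), 2427–2479.

[5] D. Chen, M. Möller, D. Zagier, *Quasimodularity and large genus limits of Siegel–Veech constants*, J. Amer. Math. Soc. **31** (2018), 1059–1163.

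[6] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. **10** (2001), 81–100.

[7] P. Engel, L. Marquand, *Classification of hyperkähler manifolds*, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

[8] V. Ivanov, G. Olshanski, *Kerov's central limit theorem for the Plancherel measure on Young diagrams*, in: Symmetric Functions 2001, Kluwer, 2002, 93–151.

[9] C. Jiang, *Positivity of Riemann–Roch polynomials and Todd classes of hyperkähler manifolds*, J. Algebraic Geom. **32** (2023), 239–269.

[10] M. Lehn, C. Sorger, *The cup product of Hilbert schemes for K3 surfaces*, Invent. Math. **152** (2003), 305–329.

[11] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[12] T. Miwa, M. Jimbo, E. Date, *Solitons*, Cambridge University Press, 2000.

[13] N. Nekrasov, A. Okounkov, *Seiberg–Witten theory and random partitions*, in: The Unity of Mathematics, Birkhäuser, 2006, 525–596.

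[14] M. A. Nieper-Wißkirchen, *On the Chern numbers of generalised Kummer varieties*, Math. Res. Lett. **9** (2002), 597–606.

[15] G. Oberdieck, J. Song, C. Voisin, *Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-Kähler manifolds*, Pure Appl. Math. Q. **18** (2022), 1723–1748.
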